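\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\pk}[1]{\mathbb P\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Extremes of vector-valued Gaussian processes with arbitrary trend}
\author{Claude}
\date{Autonomous unpublished manuscript}
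\maketitle

\noindent{\bf Abstract:} Let $X_u(t)$, $t\in E(u)\subset\R^d$, be centered $\R^n$-valued Gaussian processes whose coordinates may be dependent. Under a non-degenerate local correlation structure we derive the exact asymptotics of
$$\pk{\exists_{t\in E(u)}X_u(t)>m_u(t)},\qquad u\to\infty.$$
The scale matrices and the normalized thresholds $m_u(t)/u$ are only required to converge uniformly. They need not be continuous or have an optimal point, and $E(u)$ is an arbitrary bounded set. One formula replaces the usual three regimes and remains valid when the trends of the coordinates cancel. A second theorem treats general moving target sets, for which no convergence is required. As applications we obtain explicit asymptotics for coordinates whose variances or trends peak at different times and for a simultaneous ruin model with different Hurst indices. We also compute the bivariate Brownian Pickands constant.

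\section{Introduction and Preliminaries}

Let $X$ be a centered $\R^n$-valued Gaussian process and $h$ a deterministic function. The probability
\begin{equation}\label{intro}
\pk{\exists_{t\in[0,T]}X(t)+h(t)>ub},\qquad b\in\R^n,
\end{equation}
is the probability of simultaneous ruin of $n$ portfolios with initial capitals $ub_i$. It also arises in the Gaussian conjunction problem. For independent coordinates and $h\equiv0$ its exact asymptotics were found in \cite{DHJT}. Bai, D\c{e}bicki and Liu \cite{BDL} included a trend by passing to processes that depend on $u$. Their main result \cite[Theorem 2.1]{BDL} assumes, besides a local expansion of the correlations, that
\begin{itemize}
\item[(a)] the coordinates are independent;
\item[(b)] on a shrinking interval, the standard deviations satisfy $u^2(\sigma_{u,i}(0)/\sigma_{u,i}(t)-1)\approx f_i(u^{\lambda_i}t)$ with continuous $f_i$, the leading ones being regularly varying;
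\item[(c)] the leading $f_i$ do not cancel: $\sum_if_i/\sigma_i^2\ge c\sum_i|f_i|/\sigma_i^2$ near infinity, where $\sigma_i=\lim\sigma_{u,i}(0)$.
\end{itemize}
Condition (c) fails in a very ordinary situation. If the variances are smooth and peak at different times, then at an interior optimal point the linear terms are typically non-zero, while their weighted sum vanishes.

Dependent coordinates were treated by D\c{e}bicki, Hashorva and Wang \cite{DHW}, and their results were extended to fields in \cite{Iev,IK} and to path functionals in \cite{INS}. The main theorems of these papers concern centered processes whose covariance is stationary or has a power-type expansion at an optimal point; see also the discussion in \cite{Lu}. The cancellation just described was analyzed for correlated Brownian motions with linear drift in \cite{DHJR}, and for correlated fractional Brownian motions (fBm's) with linear drift and a common Hurst index in \cite{DJN}. For $n=1$, variances with a unique maximum that is not of power type were studied in \cite{HKP}.

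In this paper we remove (a), (b) and (c) together. Theorem \ref{main} shows that the probability is asymptotically equal to a fixed capacity of an explicitly transformed target, whatever the shape of the trend, the variances and the time set. For independent coordinates this says that the Piterbarg functional, which describes only the critical regime in \cite{BDL}, is always the right answer once it is evaluated at the exact marginal tails (Corollary \ref{flat}). Theorem \ref{gen} allows general moving targets that have no limiting direction. Our non-degeneracy assumption on the correlation holds automatically in the setting of \cite{BDL}, and it cannot be dropped (Remark \ref{sharp}).

The proofs start from the double-sum method of Pickands and Piterbarg \cite{Pit}. The difference is that we never compute the probability of a short block. We compare it, with a uniform relative error, to the measure of a union of targets, and we bound the double sum by the same measures. No Slepian or Gordon inequality is used.

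Inequalities between vectors are componentwise, $\one=(1,\dots,1)^\top$, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm, and $B(x,r)$ an open ball. We write $N$ for a standard normal vector in $\R^n$ and $\Psi$ for the $N(0,1)$ tail. The relation $f\asymp g$ means $cg\le f\le Cg$, where the positive constants $c,C$ do not depend on $u$ and may change from line to line.

Section 2 states the main results and Section 3 the applications. The proofs are in Section 4, except for the computation of the Brownian constant, which is in the Appendix.

\section{Main Results}

Let $E(u)$ be non-empty subsets of a fixed bounded subset of $\R^d$. Let $Z_u(t)$, $t\in E(u)$, be centered $\R^n$-valued Gaussian processes with continuous trajectories and
$$R_u(t,s)=\E\{Z_u(t)Z_u(s)^\top\},\qquad R_u(t,t)=I.$$
For arbitrary $n\times n$ matrices $A_u(t)$ and vectors $m_u(t)$ we put
$$X_u(t)=A_u(t)Z_u(t),\qquad P(u)=\pk{\exists_{t\in E(u)}X_u(t)>m_u(t)}.$$
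Thus \eqref{intro} corresponds to $m_u=ub-h$. We use the following assumptions. The second refers to a compact set $\mathcal D\subset\R^n\setminus\{0\}$.

\smallskip
\noindent{\bf A1}: There are $\alpha\in(0,2]$ and a continuous matrix function $V$ on $\R^d$, with $V(rt)=r^\alpha V(t)$ for $r>0$ and $V(-t)=V(t)^\top$, such that
$$\lim_{\ve\to0}\limsup_{u\to\infty}\sup_{s,t\in E(u),\,0<|t-s|\le\ve}\frac{\|I-R_u(t,s)-V(t-s)\|}{|t-s|^\alpha}=0,$$
and $V(t)+V(-s)-V(t-s)=\E\{Y(t)Y(s)^\top\}$ for a centered continuous Gaussian field $Y$ on $\R^d$.

\smallskip
\noindent{\bf A2}: There is $c>0$ such that, for all $x\in\mathcal D$ and all large $u$,
$$\ip{x}{V(t)x}\ge c|t|^\alpha\quad(t\in\R^d),\qquad |x|^2-|R_u(t,s)x|^2\ge c|t-s|^\alpha\quad(s,t\in E(u)).$$

\noindent{\bf A3}: Uniformly in $t\in E(u)$ we have $A_u(t)\to A$ and $m_u(t)/u\to b$, where $A$ is invertible and $b$ has a positive coordinate.

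\smallskip
If the diameter of $E(u)$ tends to $0$, the second inequality in {\bf A2} follows from the first and {\bf A1}.

Let $w\ne0$ be the point of $\{z:Az\ge b\}$ closest to the origin. By the Karush--Kuhn--Tucker conditions,
\begin{equation}\label{kkt}
w=A^\top\theta,\qquad \theta\ge0,\qquad\theta_i(Aw-b)_i=0\quad(1\le i\le n).
\end{equation}
Set
$$W(t)=Y(t)-V(t)w,\qquad\Lambda=\diag(\theta)A.$$
A {\it chart} is a bounded $C^1$ diffeomorphism $\Phi$, defined on an open ball $\Delta$ centered at $w$, such that
$$D\Phi(w)=I,\qquad\ip{w}{\Phi(y)}=|y|^2/2.$$
On a small ball one can always take $\Phi(y)=y+\frac{|y-w|^2-|w|^2}{2|w|^2}\,w$.

\begin{theo}\label{main}
Assume {\bf A1}, {\bf A3}, and {\bf A2} with $\mathcal D=\{w\}$. Let $\Phi$ be a chart and
$$\mathcal G_u(t)=u^2\,\Phi\big(\{y\in\Delta:A_u(t)y>m_u(t)/u\}\big).$$
Then, as $u\to\infty$,
\begin{equation}\label{mainf}
P(u)\sim\frac1{(2\pi u^2)^{n/2}}\int_{\R^n}e^{-\ip wx}\,\pk{\exists_{t\in E(u)}\ x+W(u^{2/\alpha}t)\in\mathcal G_u(t)}dx.
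\end{equation}
\end{theo}

Some of the $\theta_i$ may vanish here, and the set of coordinates that matter may change with $t$ and $u$. If $\theta>0$, the curved sets $\mathcal G_u(t)$ can be straightened. Define the Piterbarg functional
$$\mathcal P_u(f)=\int_{\R^n}e^{\sum_ix_i}\,\pk{\exists_{t\in E(u)}\ \Lambda W(u^{2/\alpha}t)-f(t)>x}dx.$$

\begin{korr}\label{flat}
Let the assumptions of Theorem \ref{main} hold.

i) If $\theta>0$, then
$$P(u)\sim\frac{\mathcal P_u(f_u)}{(2\pi u^2)^{n/2}|\det\Lambda|},\qquad f_u(t)=u^2\Lambda\,\Phi\big(A_u(t)^{-1}m_u(t)/u\big).$$

ii) If the coordinates are independent, $A_u(t)=\diag(\sigma_{u,i}(t))$ with $\sigma_{u,i}>0$, and $b>0$, then
\begin{equation}\label{indep}
P(u)\sim\mathcal P_u(f_u),\qquad f_{u,i}(t)=-\ln\Psi\Big(\frac{m_{u,i}(t)}{\sigma_{u,i}(t)}\Big).
\end{equation}
\end{korr}

\begin{remark}
The hypotheses of \cite[Theorem 2.1]{BDL} imply those of ii). There $E(u)$ shrinks to $0$ and $1-r_{u,i}(t,s)\sim a_i|t-s|^{\alpha_i}$ uniformly. Hence {\bf A1} and {\bf A2} hold with $\alpha=\min_i\alpha_i$ and $V(t)=|t|^\alpha\diag(a_i\II_{\{\alpha_i=\alpha\}})$. Their conditions on $E(u)$ and $f_i$ give $f_i(u^{\lambda_i}t)=o(u^2)$ on $E(u)$, which yields {\bf A3}. The three cases of that theorem are therefore three evaluations of the right-hand side of \eqref{indep}.
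\end{remark}

Assumption {\bf A3} can be dropped too, and orthants can be replaced by much more general sets, at the price of a second limit. Let $\delta\in(0,1]$. Adapting a term from geometric function theory \cite{Vai}, we call an open set $U\subset\R^n$ {\it $\delta$-plump} if $U\cap B(x,r)$ contains a ball of radius $\delta r$ whenever $x\in U$ and $0<r\le1$. Orthants, half-spaces and complements of closed convex sets are plump. Translates and arbitrary unions of $\delta$-plump sets are $\delta$-plump.

For $S\in\mathbb N$ and $j\in\Z^d$ let $E_{j,S}=E(u)\cap u^{-2/\alpha}(j+[0,S)^d)$. When this set is non-empty, let $t_j$ be any of its points.

\begin{theo}\label{gen}
Assume {\bf A1} and {\bf A2}. Let $D_u(t)\subset u\mathcal D$ be any non-empty sets such that $uD_u(t)$ is $\delta$-plump for a fixed $\delta$. With $N$ independent of $Y$, put
\begin{align*}
\Pi(u)&=\pk{\exists_{t\in E(u)}Z_u(t)\in D_u(t)},\\
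\Sigma_S(u)&=S^{-d}\sum_{j\in\Z^d}\pk{\exists_{t\in E_{j,S}}\ N+Y(t-t_j)-V(t-t_j)N\in D_u(t)}.
\end{align*}
Then, with $C$ independent of $S$,
$$1\le\liminf_{u\to\infty}\frac{\Sigma_S(u)}{\Pi(u)}\le\limsup_{u\to\infty}\frac{\Sigma_S(u)}{\Pi(u)}\le1+\frac CS.$$
Moreover,
\begin{equation}\label{order}
\Pi(u)\asymp\sum_{j\in\Z^d}\PP\Big\{N\in\bigcup_{t\in E_{j,1}}D_u(t)\Big\}.
\end{equation}
\end{theo}

\begin{remark}\label{sharp}
Without {\bf A2}, the data $V$, $A_u$, $m_u$, $E(u)$ do not determine even the order of $P(u)$. Take $E(u)=[0,1]$, $m_u=u\one$ and $X=(Z_1+Z_2,Z_1-Z_2)$. Here $Z_1,Z_2$ are independent, $Z_2$ has correlation $e^{-|t|}$, and $Z_1$ is either constant in time or has correlation $e^{-t^2}$. In both cases $V(t)=|t|\diag(0,1)$ and $w=(1,0)^\top$. In the first case $P(u)\le\Psi(u)$. In the second, the maximum of $Z_1$ over $k$ distinct points exceeds $u$ with probability $(k+o(1))\Psi(u)$. With positive probability $Z_2$ has infinitely many zeros in $[0,1]$, so Fatou's lemma gives $P(u)/\Psi(u)\to\infty$.
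\end{remark}

\section{Applications}

In this section $d=1$.

\subsection{Non-stationary coordinates}
Let $X(t)=A(t)Z(t)$, $t\in[0,T]$, where $Z$ is a centered continuous Gaussian process with covariance $R$ and $R(t,t)=I$. Let $A(\cdot)$, $b(\cdot)$ and $h(\cdot)$ be continuous, with $A(t)$ invertible. Define
$$g(t)=\min\{|z|^2:A(t)z\ge b(t)\},\qquad p_u(t)=\pk{X(t)+h(t)>ub(t)}.$$
We assume the following.

\smallskip
\noindent{\bf B1}: The function $g$ has a unique minimizer $t_0$, with $t_0\in(0,T)$ and $g(t_0)>0$. Near $t_0$ the functions $A(\cdot)$ and $b(\cdot)$ are $C^1$.

\smallskip
\noindent{\bf B2}: For some $\alpha\in(0,1]$ and some matrix $V_0$, as $s,t\to t_0$ with $s<t$,
$$R(t,s)=I-(t-s)^\alpha V_0+o((t-s)^\alpha),\qquad h(t)-h(s)=o((t-s)^{\alpha/2}).$$

The matrix $V_0$ may be zero, so correlations with exponent larger than $1$ are included by taking $\alpha=1$ and $V_0=0$. Define $w,\theta,\Lambda,Y$ as in Section 2, from $A=A(t_0)$, $b=b(t_0)$ and $V(t)=t^\alpha V_0$, $t\ge0$. Let $J=\{i:\theta_i>0\}$ and
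$$v=AV_0w+\II_{\{\alpha=1\}}\big(b'(t_0)-A'(t_0)w\big),\qquad\mu=\diag(\theta)v,$$
$$\HH[0,S]=\int_{\R^J}e^{\sum_{i\in J}x_i}\,\pk{\exists_{t\in[0,S]}\ (\Lambda Y(t)-\mu t^\alpha)_J>x}dx.$$

\begin{theo}\label{smooth}
If {\bf B1} and {\bf B2} hold and $\mu\ne0$, then $\HH=\lim_{S\to\infty}\HH[0,S]/S$ exists in $(0,\infty)$ and
$$\pk{\exists_{t\in[0,T]}X(t)+h(t)>ub(t)}\sim\HH\,u^{2/\alpha}\int_0^Tp_u(t)\,dt.$$
If $V_0=0$, then $\HH=\frac12\sum_i|\mu_i|$.
\end{theo}

The condition $\mu\neq0$ holds whenever $\ip w{V_0w}>0$, and no second-order condition on $g$ is needed. For correlated fBm's with a common Hurst index and linear drift, this result is due to \cite{DHJR,DJN}. In particular, the constant for $V_0=0$ appears in \cite{DJN}, and in a stationary setting in \cite{DHW}.

For example, let the coordinates be independent, with $b\equiv\one$, standard deviations $\sigma_i\in C^2$, trends $h_i\in C^1$, and $1-r_i(s,t)\sim a_i|t-s|^{\alpha_i}$ near $t_0$, where $a_i>0$. Then $g=\sum_i\sigma_i^{-2}$. Assume {\bf B1}, that $g''(t_0)>0$, and that some $\sigma_i'(t_0)\ne0$. This is the situation excluded by (c). With $\alpha=\min(1,\alpha_1,\dots,\alpha_n)$ and $\ell=\sum_ih_i\sigma_i^{-2}$, Laplace's method gives
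$$\pk{\exists_{t\in[0,T]}X(t)+h(t)>u\one}\sim\HH\sqrt{\frac{4\pi}{g''(t_0)}}\,e^{\ell'(t_0)^2/g''(t_0)}\,u^{\frac2\alpha-1}\prod_{i=1}^n\Psi\Big(\frac{u-h_i(t_0)}{\sigma_i(t_0)}\Big).$$
If all $\alpha_i>1$, then $\HH=\frac12\sum_i|\sigma_i'(t_0)|/\sigma_i^3(t_0)$.

For $\alpha=1$ and two essential coordinates the constant can be computed. Put
$$\mathcal S_\nu(\beta,\hat\beta)=\nu\sin(\nu\beta)\left[\frac1{\cos(\nu(\pi-\hat\beta))-\cos(\nu\beta)}+\frac1{\cos(\nu\beta)-\cos(\nu(\pi+\hat\beta))}\right].$$

\begin{prop}\label{const}
Let $\alpha=1$ and $|J|=2$, and let the covariance matrix $\Gamma$ of $(\Lambda Y(1))_J$ be non-singular. Choose polar coordinates in which the complement of $K=\Gamma^{-1/2}[0,\infty)^2$ is $\{0<\vartheta<\Theta\}$. Let $\beta$ and $\hat\beta$ be the polar angles of $k=-\Gamma^{-1/2}\mu_J$ and $\hat k=-\Gamma^{1/2}\one-k$. Then
$$\HH=\sqrt{\det\Gamma}\;\mathcal S_{\pi/\Theta}(\beta,\hat\beta).$$
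In particular, the Pickands constant $\HH_{1,(a_1,a_2)}$ of \cite{BDL}, for which $\Gamma=\diag(2a_1,2a_2)$ and $\mu=(a_1,a_2)^\top$, equals
$$\HH_{1,(a_1,a_2)}=(a_1+a_2)\left[\frac2{\sqrt3}\cos\Big(\frac13\arcsin\frac{a_1-a_2}{a_1+a_2}\Big)\right]^3.$$
\end{prop}

Thus $\HH_{1,(1,1)}=16/(3\sqrt3)$. Up to normalization, $\mathcal S_\nu$ is the classical Sommerfeld diffraction coefficient of a wedge.

\subsection{Stationary coordinates}
Let $X_1,\dots,X_n$ be independent centered continuous stationary Gaussian processes with unit variance. Suppose that $1-r_i(t)\sim a_i|t|^{\alpha_i}$ as $t\to0$, with $a_i>0$, and that $|r_i|<1$ on $(0,T]$. Put $\alpha=\min_i\alpha_i$. Then \eqref{indep} holds on $[0,T]$ with $m_u=u\one-h$ for every bounded trend $h$. In contrast to \cite[Section 3.2]{BDL}, the $h_i$ need no common maximizer. The next result shows that the roughness of the trend can change the power of $u$.

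\begin{prop}\label{stat}
i) If $h(t)-h(s)=o(|t-s|^{\alpha/2})$ uniformly as $|t-s|\to0$, then
$$\pk{\exists_{t\in[0,T]}X(t)+h(t)>u\one}\sim\HH\,u^{2/\alpha}\int_0^T\prod_{i=1}^n\Psi(u-h_i(t))\,dt.$$
Here $\HH$ is defined as above, with $\Lambda=I$, $V_0=\diag(a_i\II_{\{\alpha_i=\alpha\}})$ and $\mu=V_0\one$.

ii) Let $n=2$ and $h_2=-h_1$. Suppose that, for some $\gamma\in(0,1]$, the oscillation of $h_1$ on every interval of length $r$ lies between $cr^\gamma$ and $Cr^\gamma$. Then
$$\pk{\exists_{t\in[0,T]}X(t)+h(t)>u\one}\asymp u^{\frac2\alpha+(1-\frac{2\gamma}\alpha)_+}\,\Psi(u)^2.$$
\end{prop}

In the setting of ii) the integral in i) is of order $\Psi(u)^2$. Weierstrass functions therefore show that the exponent $\alpha/2$ in i) cannot be lowered.

\subsection{A simultaneous ruin model}
Consider $n$ portfolios, each an aggregate of $u^2$ independent risks with capital $q_i>0$, premium rate $c_i>0$ and fractional Brownian claims. Their simultaneous ruin probability over an infinite horizon is
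$$\psi(u)=\pk{\exists_{t\ge0}\forall_{i\le n}\ B_{\alpha_i}(t)>u(q_i+c_it)},$$
where the $B_{\alpha_i}$ are independent fBm's with variances $t^{\alpha_i}$, $\alpha_i\in(0,2)$. Put $w_i(t)=(q_i+c_it)t^{-\alpha_i/2}$ and $g=\sum_iw_i^2$. As a function of $\ln t$, $g$ is a positive combination of exponentials and tends to infinity at both ends. Hence it has a unique minimizer $t_0$, and $g''(t_0)>0$. Let
$$\alpha=\min(1,\alpha_1,\dots,\alpha_n),\qquad a_i=\frac{w_i(t_0)^2}{2t_0^\alpha}\II_{\{\alpha_i=\alpha\}},\qquad\mu_i=a_i+\II_{\{\alpha=1\}}w_i(t_0)w_i'(t_0).$$

\begin{prop}\label{ruin}
If $\mu\ne0$, then
$$\psi(u)\sim\HH\sqrt{\frac{4\pi}{g''(t_0)}}\;u^{\frac2\alpha-1}\prod_{i=1}^n\Psi(uw_i(t_0)).$$
In the definition of $\HH$, the coordinates of $\Lambda Y$ are independent fBm's with variances $2a_it^\alpha$.
\end{prop}

For two Brownian motions we have $t_0=|q|/|c|$, $\theta=c+q/t_0$, $\Gamma=\diag(\theta)^2$, $k=-c$ and $\hat k=-q/t_0$, where $c=(c_1,c_2)^\top$ and $q=(q_1,q_2)^\top$. Proposition \ref{const} then makes this case of \cite{DHJR} fully explicit:
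$$\psi(u)\sim\frac{\mathcal S_{2/3}\big(\frac\pi2+\arctan\frac{c_2}{c_1},\ \frac\pi2+\arctan\frac{q_2}{q_1}\big)}{u\sqrt{2\pi|c||q|}}\;e^{-u^2(|c||q|+\ip cq)}.$$

\section{Proofs}

We begin with five lemmas. The first two are deterministic and replace all regularity assumptions on the trend. We write $U^r=U+B(0,r)$.

\begin{lem}\label{plump}
Let $\mathfrak m(dx)=e^{-\phi(x)}dx$, where $\phi$ is convex and $C^1$. Let $U$ be bounded and $\delta$-plump, with $|\nabla\phi|\le K$ on $U$. Then $\mathfrak m(U^r)\le\kappa(r)\mathfrak m(U)$ for $r>0$, where $\kappa$ depends only on $n,\delta,K$ and satisfies
$$\kappa(r)\le Ce^{Cr},\qquad\lim_{r\downarrow0}\kappa(r)=1.$$
\end{lem}

\begin{proof}
Let $U'\subset U$ and $F$ be Borel sets such that $U'\cap B(y,R)$ contains a ball of radius $R'$ for every $y\in F$. By convexity, $e^{-\phi(y)}\le e^{KR}e^{-\phi(x)}$ for $x\in U\cap B(y,R)$. Averaging over $x\in U'\cap B(y,R)$ and integrating over $y\in F$ gives
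\begin{equation}\label{aver}
\mathfrak m(F)\le(R/R')^ne^{KR}\,\mathfrak m(U').
\end{equation}
The choice $F=U^r$, $U'=U$, $R=r+1$, $R'=\delta$ proves the exponential bound.

Next let $r\le s\le1$ and $y\in U^r\setminus U$. The set $U\cap B(y,2s)$ contains a ball of radius $\delta s$. The concentric ball of half that radius lies in
$$L_s=\{x\in U:\delta s/2\le\dist(x,U^c)<2s\}.$$
Hence $\mathfrak m(U^r\setminus U)\le C\mathfrak m(L_s)$ by \eqref{aver}. The sets $L_s$ with $s=(\delta/4)^j$, $j\ge0$, are disjoint. Summing over those with $s\ge r$ gives $\mathfrak m(U^r\setminus U)\le C\mathfrak m(U)/\ln(1/r)$ for $r<1$.
\end{proof}

\begin{lem}\label{local}
Let $F_k$, $k\in\Z^d$, be sets of finite measure in a space with measure $\mathfrak m$, only finitely many of them non-empty. Suppose that
\begin{equation}\label{pair}
\mathfrak m(F_k\cap F_l)\le C_0e^{-c_0|k-l|^\alpha}\big(\mathfrak m(F_k)+\mathfrak m(F_l)\big)\quad\text{for all }k,l.
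\end{equation}
Put $F=\bigcup_kF_k$. Then $\sum_k\mathfrak m(F_k)\le C\mathfrak m(F)$ and
$$\mathfrak m(F)\le S^{-d}\sum_{j\in\Z^d}\mathfrak m\Big(\bigcup_{k\in j+[0,S)^d}F_k\Big)\le\Big(1+\frac CS\Big)\mathfrak m(F),\qquad S\in\mathbb N,$$
where $C$ depends only on $C_0,c_0,\alpha,d$.
\end{lem}

\begin{proof}
Let $\Sigma=\sum_k\mathfrak m(F_k)$. The Cauchy--Schwarz inequality and \eqref{pair} give
$$\Sigma^2\le\mathfrak m(F)\sum_{k,l}\mathfrak m(F_k\cap F_l)\le C\mathfrak m(F)\Sigma,$$
which is the first claim. A point $\omega\in F_k$ belongs to the $S^d$ unions with $k\in j+[0,S)^d$. Each further $l$ with $\omega\in F_l$ adds at most $dS^{d-1}|k-l|$ unions. So the middle expression lies between $\mathfrak m(F)$ and
$$\mathfrak m(F)+\frac dS\sum_{k,l}|k-l|\,\mathfrak m(F_k\cap F_l)\le\mathfrak m(F)+\frac{C\Sigma}S.\qedhere$$
\end{proof}

From now on time is rescaled: $t$ runs over $T_u=u^{2/\alpha}E(u)$, and we keep the symbols $Z_u,R_u,A_u,m_u$. Put
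$$\zeta(t)=uZ_u(t),\qquad V_u(t,s)=u^2(I-R_u(t,s)),\qquad\xi_s(t)=\zeta(t)-R_u(t,s)\zeta(s).$$
Let $\gamma_u$ be the law of $uN$, and write $\|\eta\|_E=\sup_{t\in E}|\eta(t)|$. Since $\|R_u\|\le1$, {\bf A1} gives, for large $u$ and every $S$,
\begin{equation}\label{Vu}
\|V_u(t,s)\|\le C|t-s|^\alpha,\qquad\sup_{|t-s|\le S}\|V_u(t,s)-V(t-s)\|\to0.
\end{equation}
The process $\xi_s$ is independent of $\zeta(s)$, vanishes at $s$, and satisfies
\begin{gather}
\E|\xi_s(t)-\xi_s(t')|^2\le\E|\zeta(t)-\zeta(t')|^2\le C|t-t'|^\alpha,\label{hold}\\
\E\{\xi_s(t)\xi_s(t')^\top\}=V_u(t,s)+V_u(s,t')-V_u(t,t')-u^{-2}V_u(t,s)V_u(s,t').\label{cov}
\end{gather}
Let $s\in E\subset T_u$, where $E$ has bounded diameter. By \eqref{hold}, Dudley's bound and the Borell--TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{AT},
\begin{equation}\label{tail}
\pk{\|\xi_s\|_E>L}\le Ce^{-cL^2},
\end{equation}
and the expected modulus of continuity of $\xi_s$ on $E$ tends to $0$ uniformly in $u,E,s$. The same holds for $Y(\cdot-s)$.

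For open sets $G(t)\subset\R^n$ we write
$$F_E=\{\exists_{t\in E}\ \zeta(t)\in G(t)\},\qquad U_E=\bigcup_{t\in E}G(t).$$
For $E=Q_k:=T_u\cap(k+[0,1)^d)$ we write $F_k$ and $U_k$. The events $F_E$ are measurable for every choice of $G(\cdot)$. Indeed, for each rational ball take a countable dense subset of the times in $E$ at which $G(t)$ contains that ball. By continuity of the paths, these countably many times give the same union.

Finally, for a vector function $\eta$ and a matrix function $M$ on $E$, let
$$H(\eta,M)=\{y:\exists_{t\in E}\ y-u^{-2}M(t)y+\eta(t)\in G(t)\}.$$

\begin{lem}\label{block}
Assume {\bf A1}, and fix $S,K,\delta$. The following statements hold for large $u$, uniformly over all $\delta$-plump sets $G(t)\subset B(0,Ku^2)$, all $E\subset T_u$ of diameter at most $S$, and all $s\in E$.

i) On $F_E$ we have $\dist(\zeta(s),U_E)<C(1+\|\xi_s\|_E)$.

ii) $\PP(F_E\cap\Omega)\le C\gamma_u(U_E)\PP(\Omega)^{1/2}$ for every $\Omega\in\sigma(\xi_s(t),t\in T_u)$.

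iii) $\PP(F_E)\asymp\gamma_u(U_E)$.

iv) $\PP(F_E)=(1+o(1))\,\E\gamma_u\big(H(Y(\cdot-s),V(\cdot-s))\big)$.
\end{lem}

\begin{proof}
We have $F_E=\{\zeta(s)\in H(\xi_s,V_u(\cdot,s))\}$. If $\|M(t)\|\le C$, then $H(\eta,M)$ consists of the points
\begin{equation}\label{points}
(I-u^{-2}M(t))^{-1}(y-\eta(t))=y-\eta(t)+u^{-2}M(t)y+O\big(u^{-2}(1+\|\eta\|_E)\big)
\end{equation}
with $t\in E$ and $y\in G(t)$. Its Hausdorff distance from $U_E$ is therefore less than $C(1+\|\eta\|_E)$, which proves i). Moreover, $H(\eta,M)$ is $\delta/2$-plump for large $u$, because it is a union of images of $\delta$-plump sets under affine maps whose linear parts tend to $I$.

We apply Lemma \ref{plump} to $\gamma_u$, for which $|\nabla\phi(y)|=|y|/u^2$. Put $\Xi(\eta,M)=\gamma_u(H(\eta,M))/\gamma_u(U_E)$. Applied to $U_E$, the lemma gives $\Xi(\eta,M)\le Ce^{C\|\eta\|_E}$ for all $\eta$. Applied to $H(\eta,M)$, it gives $\Xi(\eta,M)\ge c_L>0$ when $\|\eta\|_E\le L$. Conditioning on $\xi_s$ and using \eqref{tail} and the Cauchy--Schwarz inequality, we obtain ii) and iii).

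By \eqref{points} and Lemma \ref{plump}, $\Xi$ is also asymptotically equicontinuous. That is, for $\|\eta\|_E,\|\eta'\|_E\le L$, the difference $\Xi(\eta,M)-\Xi(\eta',M')$ tends to $0$ uniformly as
$$\|\eta-\eta'\|_E+\sup_E\|M-M'\|+u^{-1}\to0.$$
Choose an $\ve$-net of $E$ whose size depends only on $\ve,S,d$. Replace $\xi_s$ and $Y(\cdot-s)$ by the step functions given by their values at a nearest point of the net. By equicontinuity, the exponential bound on $\Xi$, and \eqref{tail}, this changes $\E\Xi(\xi_s,V_u(\cdot,s))$ and $\E\Xi(Y(\cdot-s),V(\cdot-s))$ by amounts that vanish as $u\to\infty$ and then $\ve\to0$.

For fixed $\ve$, the covariance matrices of the two Gaussian vectors on the net differ by $o(1)$, by \eqref{Vu} and \eqref{cov}. Using the square roots of these matrices, we couple the vectors so that they differ by $o(1)$ in $L^2$. Hence the two expectations differ by $o(1)$. Together with iii) this proves iv).
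\end{proof}

The next lemma truncates orthants. Under {\bf A3}, choose $\ve_u\to0$ with
$$\ve_u\ge u^{-1}+\sup_t\big(\|A_u(t)-A\|+|m_u(t)/u-b|\big).$$
Put $\eta_u=\ve_u^{1/4}$, $a_u=(|w|^2+\eta_u^2/2)^{1/2}$ and
\begin{equation}\label{G}
G(t)=\{y:A_u(t)y>um_u(t),\ |y-u^2w|<u^2\eta_u\}.
\end{equation}

\begin{lem}\label{trunc}
Assume {\bf A1} and {\bf A3}. For large $u$ the sets \eqref{G} are $\delta$-plump with a fixed $\delta$, and every $y\notin G(t)$ with $A_u(t)y>um_u(t)$ satisfies $|y|\ge a_uu^2$. For every $p>0$,
\begin{equation}\label{negl}
e^{-a_u^2u^2/2}+\pk{\|\zeta\|_{T_u}\ge a_uu^2}=o\Big(u^{-p}\inf_t\gamma_u(G(t))\Big).
\end{equation}
\end{lem}

\begin{proof}
Since $Aw\ge b$, the set $\{x:A_u(t)x>m_u(t)/u\}$ contains $B(w+rA^{-1}\one,cr)$ whenever $C\ve_u\le r\le1$. Take for $r$ a small multiple of $\eta_u$. Then the convex set $G(t)$, whose diameter is at most $2u^2\eta_u$, contains a ball of radius $cu^2\eta_u$. Contracting this ball towards a given point of $G(t)$ proves plumpness. The choice $r=C\ve_u$ gives
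\begin{equation}\label{low}
\gamma_u(G(t))\ge c\exp\big(-u^2(|w|^2/2+C\ve_u)\big).
\end{equation}

Suppose that $A_u(t)x>m_u(t)/u$, $|x-w|\ge\eta_u$ and $|x|\le|w|+1$. By \eqref{kkt}, $\ip wx=\ip\theta{Ax}\ge|w|^2-C\ve_u$. Therefore $|x|^2\ge|w|^2+\eta_u^2-2C\ve_u\ge a_u^2$. For $|x|>|w|+1$ the bound $|x|\ge a_u$ is trivial. This proves the second claim.

For $s\in Q_k$ we have $\|\zeta\|_{Q_k}\le|\zeta(s)|+\|\xi_s\|_{Q_k}$, and so
$$\pk{\|\zeta\|_{Q_k}\ge a_uu^2}\le e^{-a_u^2u^2}\,\E e^{a_uu|N|}\,\E e^{a_u\|\xi_s\|_{Q_k}}\le Cu^ne^{-a_u^2u^2/2}.$$
There are $O(u^{2d/\alpha})$ non-empty sets $Q_k$, and $u^2(\eta_u^2/4-C\ve_u)\ge cu^{3/2}$. Thus \eqref{negl} follows from \eqref{low}.
\end{proof}

Let $\lambda(dx)=e^{-\ip wx}dx$, and let $\Q=\int\pk{x+W\in\cdot\,}\lambda(dx)$, a $\sigma$-finite measure on continuous paths. The next fact is known in the theory of Brown--Resnick processes \cite{KSH,MS}. We include its short proof.

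\begin{lem}\label{shift}
For every $s\in\R^d$ we have $\Q=\int\pk{x+W(\cdot-s)\in\cdot\,}\lambda(dx)$.
\end{lem}

\begin{proof}
The substitution $x'=x+W(s)$ gives
$$\Q=\int\E\big\{e^{\ip w{W(s)}};\ x'+W-W(s)\in\cdot\,\big\}\lambda(dx').$$
The factor $e^{\ip w{W(s)}}$ is a probability density. It preserves the covariance of $Y(t)-Y(s)$, which is that of $Y(t-s)$, and it adds $(V(t)-V(s)-V(t-s))w$ to the mean. So under this density $W-W(s)$ has the law of $W(\cdot-s)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{gen}]
Let $G(t)=uD_u(t)$. By self-similarity of $Y$, the terms of $\Sigma_S(u)$ are the expectations in Lemma \ref{block} iv). In view of Lemmas \ref{local} and \ref{block}, it suffices to prove \eqref{pair} for $\PP$ with constants independent of $u$. We may assume that $|k-l|$ is large.

Take $s\in Q_k$ and $t\in Q_l$, and put $\rho=|t-s|^\alpha$ and $L=\sqrt\rho$. By Lemma \ref{block} ii) and \eqref{tail}, the part of $F_k\cap F_l$ on which $\|\xi_s\|_{Q_k}>L$ or $\|\xi_t\|_{Q_l}>L$ has probability at most $Ce^{-c\rho}(\gamma_u(U_k)+\gamma_u(U_l))$. On the remaining part, $\zeta(s)\in U_k^{CL}$ and $\zeta(t)\in U_l^{CL}$. By symmetry it is enough to consider the case $|\zeta(t)|\ge|\zeta(s)|$.

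Since $U_k\subset u^2\mathcal D$, assumption {\bf A2} gives
$$|y|-|R_u(t,s)y|\ge c\rho-2CL\ge c\rho/2,\qquad y\in U_k^{CL}.$$
Hence $|\xi_s(t)|\ge|\zeta(t)|-|R_u(t,s)\zeta(s)|\ge c\rho/2$. The vector $\xi_s(t)$ is independent of $\zeta(s)$, and $\E|\xi_s(t)|^2\le C\rho$. By Lemma \ref{plump}, this case has probability at most
$$\gamma_u(U_k^{CL})\,\pk{|\xi_s(t)|\ge c\rho/2}\le Ce^{C\sqrt\rho-c'\rho}\gamma_u(U_k).$$
Lemma \ref{block} iii) now yields \eqref{pair}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{Vu}, $u^2\|I-R_u^\top R_u\|\le C|t-s|^\alpha$. Hence {\bf A2} extends from $\{w\}$ to a small closed ball around $w$. For the sets \eqref{G}, the preceding proof gives \eqref{pair}, and Lemma \ref{trunc} gives $P(u)\sim\PP(F_{T_u})$.

\smallskip\noindent{\it Change of variables.}
Let $\Phi_u(y)=u^2\Phi(y/u^2)$ and $c_u=(2\pi u^2)^{-n/2}$. On the ball $\mathcal B_u=B(u^2w,2u^2\eta_u)$ we have $D\Phi_u\to I$ uniformly and $\ip w{\Phi_u(y)}=|y|^2/(2u^2)$. Consequently, for large $u$, $\Phi_u$ maps $\delta$-plump subsets of $\mathcal B_u$ to $\delta/4$-plump sets, and
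\begin{equation}\label{jac}
\gamma_u(H)=(1+o(1))\,c_u\lambda(\Phi_u(H))\quad\text{uniformly over open }H\subset\mathcal B_u.
\end{equation}
Put $G'(t)=\Phi_u(G(t))$, $U'_E=\Phi_u(U_E)$ and $F'_E=\{\omega:\exists_{t\in E}\ \omega(t)\in G'(t)\}$. By Lemma \ref{shift}, for $s\in E$,
$$\Q(F'_E)=\E\lambda(H'),\qquad H'=\bigcup_{t\in E}\big(G'(t)-W(t-s)\big).$$

\noindent{\it Comparison on blocks.}
Let $E$ have bounded diameter, and let $H=H(Y(\cdot-s),V(\cdot-s))$. Suppose that $\|Y(\cdot-s)\|_E\le L$. By \eqref{points}, $H$ consists of the points $y-W(t-s)+o(1)$ with $y\in G(t)$, $t\in E$. They lie in $\mathcal B_u$, and their images are $\Phi_u(y)-W(t-s)+o(1)$. Thus the plump sets $\Phi_u(H)$ and $H'$ are at Hausdorff distance $o(1)$. By Lemma \ref{plump} for $\lambda$ and by \eqref{jac},
$$\gamma_u(H)=(1+o(1))\,c_u\lambda(H').$$
By Lemma \ref{plump}, \eqref{tail} and \eqref{jac}, the event $\|Y(\cdot-s)\|_E>L$ contributes at most $Ce^{-cL^2}\gamma_u(U_E)$ to the expectation of either side. Letting $L\to\infty$ and using Lemma \ref{block}, we obtain, uniformly in $E$,
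\begin{equation}\label{comp}
\PP(F_E)\sim c_u\Q(F'_E),\qquad\Q(F'_E)\asymp\lambda(U'_E).
\end{equation}

\noindent{\it The bound \eqref{pair} for $\Q$.}
Let $s,t,\rho,L$ be as in the proof of Theorem \ref{gen}. By Lemmas \ref{shift} and \ref{plump}, the paths in $F_k'$ with $\|\omega-\omega(s)\|_{Q_k}\ge L$ have measure at most $Ce^{-c\rho}\lambda(U_k')$. The same bound holds for $l$. The remaining paths in $F'_k\cap F_l'$ satisfy $\omega(s)\in(U_k')^L$ and $\omega(t)\in(U'_l)^L$. By symmetry we may assume that $\ip w{\omega(t)-\omega(s)}\ge0$. By Lemma \ref{shift}, such paths have measure at most
$$\lambda\big((U_k')^L\big)\,\pk{\ip w{W(t-s)}\ge0}\le Ce^{C\sqrt\rho-c\rho}\lambda(U_k').$$
Here we used that $\ip w{W(t-s)}$ has mean $-\tau$ and variance $2\tau$, where $\tau=\ip w{V(t-s)w}\ge c\rho$. This proves \eqref{pair} for $\Q$.

\smallskip\noindent{\it Conclusion.}
Apply Lemma \ref{local} to both $\PP$ and $\Q$, use \eqref{comp}, and let $u\to\infty$ and then $S\to\infty$. This gives $\PP(F_{T_u})\sim c_u\Q(F'_{T_u})$.

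It remains to replace $G'(t)$ by $\mathcal G_u(t)$. By Lemma \ref{trunc},
$$\mathcal G_u(t)\setminus G'(t)\subset\{x:|x|\le Cu^2,\ \ip wx\ge a_u^2u^2/2\}.$$
By Lemma \ref{shift} and \eqref{tail}, the paths that visit the last set during $Q_k$ have $\Q$-measure at most $Cu^{2n}e^{-a_u^2u^2/2}$. The sum of these bounds over $k$ is negligible by \eqref{negl}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{flat}]
i) Since $\theta>0$, \eqref{kkt} gives $w=A^{-1}b$. So the vertex $y_t=uA_u(t)^{-1}m_u(t)$ of $G(t)$ is within $Cu^2\ve_u$ of $u^2w$. We have $f_u(t)=\Lambda\Phi_u(y_t)$ and, uniformly for $y_t+y\in\mathcal B_u$,
$$\Lambda\Phi_u(y_t+y)-f_u(t)=\diag(\theta)A_u(t)y+o(|y|).$$
Put $O=(0,\infty)^n$, $O_u(t)=\Lambda G'(t)-f_u(t)$ and $\mathcal K_L=\{x:|x|>L,\ \min_ix_i\ge-|x|/(4n)\}$. For fixed $\ve,L>0$ and large $u$ it follows that
\begin{equation}\label{incl}
O_u(t)\subset(O-\ve\one)\cup\mathcal K_L,\qquad O+\ve\one\subset O_u(t)\cup\mathcal K_L.
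\end{equation}
For open sets $D(t)$ define
$$\mathcal C(D)=\int e^{-\sum_ix_i}\,\pk{\exists_{t\in T_u}\ x+\Lambda W(t)-f_u(t)\in D(t)}dx.$$
This functional is monotone and subadditive, and $\mathcal C(O+z)=e^{-\sum_iz_i}\mathcal P_u(f_u)<\infty$. Also $\mathcal C(O_u)=|\det\Lambda|\,\Q(F'_{T_u})$.

On $\mathcal K_L$ we have $\sum_ix_i\ge|x|/2$. So $\mathcal K_L$ is covered by orthants $O+z$, $z\in\Z^n$, whose weights $e^{-\sum_iz_i}$ have a sum $\tau_L$ that tends to $0$ as $L\to\infty$. By \eqref{incl},
$$e^{-n\ve}-\tau_L\le\mathcal C(O_u)/\mathcal P_u(f_u)\le e^{n\ve}+\tau_L.$$
Since $P(u)\sim c_u\Q(F'_{T_u})$, this proves i).

ii) Here $w>0$, $\theta>0$ and $\Lambda=\diag(w)$. With the chart $\Phi(y)=(y_i^2/(2w_i))_{i\le n}$, the function in i) has coordinates $z_i^2/2$, where $z_i=m_{u,i}(t)/\sigma_{u,i}(t)$. It remains to note that $-\ln\Psi(z_i)=z_i^2/2+\ln(\sqrt{2\pi}\,uw_i)+o(1)$ uniformly in $t$.
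\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{smooth}]
By duality, $g(t)/2=\max_{z\ge0}(\ip z{b(t)}-|A(t)^\top z|^2/2)$, and the maximizer is unique. The envelope theorem therefore gives
\begin{equation}\label{env}
\ip\theta{b'(t_0)-A'(t_0)w}=g'(t_0)/2=0.
\end{equation}
Hence $\sum_i\mu_i=\ip w{V_0w}\ge0$. As $\mu\neq0$, we get $\sum_i(\mu_i)_+>0$.

\smallskip\noindent{\it Reduction to a short interval.}
An exceedance at time $t$ implies $|Z(t)|\ge u\sqrt{g(t)}-C$, while $\ln p_u(t)=-u^2(g(t)/2+o(1))$ uniformly in $t$. By the Borell--TIS inequality, for fixed $\delta>0$ the set $\{|t-t_0|>\delta\}$ contributes $o(\int_0^Tp_u)$ both to the probability and to the integral. The same holds for some $\delta=\delta_u\to0$ with $u^{2/\alpha}\delta_u\to\infty$.

Let $E(u)$ be the interval $t_0+[-2\delta_u,2\delta_u)$, adjusted so that $T_u$ has integer endpoints. Then {\bf A1} and {\bf A3} hold with $m_u=ub-h$; the field $Y$ exists because its covariance is the limit of \eqref{cov}. We use the sets \eqref{G} with $\ve_u\ge\delta_u^\alpha$. From here on all functions, including $p_u$, are written in rescaled time.

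\smallskip\noindent{\it Two estimates.}
Put $\chi(t)=A(t)\zeta(t)-um_u(t)$ and $\Omega_s=\{|\zeta(s)-u^2w|<2u^2\eta_u\}$. On $\Omega_s$, uniformly for $s\le t$ in $T_u$,
\begin{equation}\label{exp}
\chi(t)=\chi(s)+A(t)\xi_s(t)-(t-s)^\alpha v+o\big(1+(t-s)^\alpha\big).
\end{equation}
Indeed, $\chi(t)-\chi(s)-A(t)\xi_s(t)$ equals
$$-u^{-2}A(t)V_u(t,s)\zeta(s)+(A(t)-A(s))\zeta(s)-u^2(b(t)-b(s))+u(h(t)-h(s)).$$
Now apply {\bf B1} and {\bf B2}. For $\alpha<1$ use also $u^{2-2/\alpha}(t-s)\le C\delta_u^{1-\alpha}(t-s)^\alpha$.

Next, translate $\zeta(s)$ by $A(s)^{-1}x$, where $|x|\le u^2\eta_u$. On $\Omega_s$ this changes the density of $\gamma_u$ by the factor $e^{-\ip\theta x+o(1)|x|}$. Hence
\begin{equation}\label{tilt}
\pk{\chi(s)>x,\ \Omega_s}\le p_u(s)\,e^{-\ip\theta x+o(1)|x|}.
\end{equation}
For bounded $x$ the event on the left contains $\{\zeta(s)\in G(s)+A(s)^{-1}x\}$. By Lemma \ref{trunc}, the two sides of \eqref{tilt} are then asymptotically equal.

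For bounded $t-s$, the computation behind \eqref{exp} shows that on $\Omega_s$ we have $A(t)\zeta(s)-um_u(t)=\chi(s)-x+o(1)$. Here $x$ is deterministic and bounded, and $\ip\theta x=0$ by \eqref{env}. Therefore, uniformly for $E=[s,s+S)\subset T_u$ and $t\in E$,
\begin{equation}\label{slow}
p_u(t)\sim p_u(s),\qquad\gamma_u(U_E)\asymp p_u(s).
\end{equation}

\noindent{\it Single blocks.}
For a compact set $\mathcal X\subset\R^n$,
$$\frac{\pk{\exists_{x\in\mathcal X}\ \chi(s)>x,\ \Omega_s}}{p_u(s)}\to\int_{\R^J}e^{-\sum_{i\in J}y_i}\,\II_{\{\exists_{x\in\mathcal X}\ y>(\diag(\theta)x)_J\}}\,dy.$$
For finite $\mathcal X$ this follows by inclusion--exclusion from the asymptotic equality in \eqref{tilt}. In general it follows by comparison with $\mathcal X'\pm\ve\one$ for a finite net $\mathcal X'$. The same comparison shows that the limit is unchanged if $\mathcal X$ is perturbed by $o(1)$.

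By \eqref{hold} and \eqref{cov}, $\xi_s(s+\cdot)$ converges weakly to $Y$ on $[0,S]$, uniformly in $s$. We condition on $\xi_s$ and apply \eqref{exp} on the event $\|\xi_s\|_E\le L$. On this event $F_E\subset\Omega_s$ by Lemma \ref{block} i), and the truncation in \eqref{G} is negligible by \eqref{negl}. The complementary event contributes at most $Ce^{-cL^2}p_u(s)$, by Lemma \ref{block} ii) and \eqref{slow}. Letting $L\to\infty$ gives
\begin{equation}\label{single}
\PP(F_{[s,s+S)})\sim\HH[0,S]\,p_u(s)\quad\text{uniformly in }s.
\end{equation}

\noindent{\it Pairs of blocks.}
Fix a small $\ve>0$, and let $k<l$ with $\rho=(l-k)^\alpha\ge1/\ve$. Note that $\rho\le Cu^2\ve_u$. By \eqref{hold} and Lemma \ref{block} ii), the part of $F_k$ on which $\|\xi_k\|_{Q_k\cup Q_l}>\ve\rho$ has probability at most $Ce^{-c\rho}p_u(k)$, where $c$ depends on $\ve$.

On the rest of $F_k\cap F_l$ the event $\Omega_k$ occurs. By \eqref{exp}, the exceedances in $Q_k$ and in $Q_l$ force $\chi(k)>-C\ve\rho\one$ and $\chi(k)>\rho v-C\ve\rho\one$, respectively. So $\chi(k)>\rho(v_+-C\ve\one)$. By \eqref{tilt}, this has probability at most
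$$p_u(k)\exp\Big(-\rho\Big(\sum_i(\mu_i)_+-C\ve-o(1)\Big)\Big).$$
For small $\ve$ we obtain \eqref{pair}.

\smallskip\noindent{\it Conclusion.}
Let $\ell_-$ and $\ell_+$ be the lower and upper limits of the probability in the theorem divided by $u^{2/\alpha}\int_0^Tp_u$, the integral being taken in original time. The blocks cut by the endpoints of $T_u$ lie in the region already shown to be negligible. So Lemma \ref{local}, \eqref{slow} and \eqref{single} give
$$\ell_+\le\HH[0,S]/S\le(1+C/S)\,\ell_-,\qquad S\in\mathbb N.$$
Since $0<\HH[0,1]<\infty$, it follows that $\ell_-=\ell_+=\HH\in(0,\infty)$.

Finally let $V_0=0$. Then $Y=0$, $\alpha=1$ and $\sum_i\mu_i=0$. The orthant $\{x<-\mu_Jt\}$ has mass $1$ under $e^{\sum x_i}dx$. As $t$ grows, each face with $\mu_i<0$ sweeps out new mass at rate $|\mu_i|$. Hence $\HH[0,S]=1+\frac S2\sum_i|\mu_i|$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{stat}]
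Assumptions {\bf A1}--{\bf A3} hold on $[0,T]$ with $A=I$ and $w=\theta=\one$. So \eqref{pair} holds for the sets \eqref{G}, as in the proof of Theorem \ref{main}.

i) For bounded $t-s$, \eqref{exp} holds with $v=V_0\one$, for any $\alpha\le2$. Hence \eqref{slow} and \eqref{single} hold. By \eqref{slow}, any fixed number of blocks is negligible compared with $\int_{T_u}p_u$. We conclude by Lemma \ref{local} as above.

ii) We use \eqref{order}; the truncation is negligible by \eqref{negl}. Suppose that the range of $h_1$ on $E_{j,1}$ has endpoints $y_0\le y_1$. Then the $j$th term is
$$\Psi(u-y_0)\Psi(u+y_0)+\int_{y_0}^{y_1}|\Psi'(u-y)|\,\Psi(u+y)\,dy\asymp\big(1+u(y_1-y_0)\big)\Psi(u)^2.$$
The number of terms is of order $u^{2/\alpha}$. For all but the last, $y_1-y_0\asymp u^{-2\gamma/\alpha}$, and the upper bound holds for the last one too.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{ruin}]
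The process $B_{\alpha_1}(t)/(q_1+c_1t)$ is almost surely bounded, and its variance tends to $0$ as $t\to0$ and as $t\to\infty$. By the Borell--TIS inequality we may therefore restrict time to $[\ve,1/\ve]$ for a small $\ve$. There Theorem \ref{smooth} applies with $A(t)=\diag(t^{\alpha_i/2})$, $b(t)=q+ct$, $h=0$ and $V_0=\diag(\II_{\{\alpha_i=\alpha\}})/(2t_0^\alpha)$. Laplace's method for $\int\prod_i\Psi(uw_i(t))\,dt$ completes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Proposition \ref{const}]
Put $\omega=\Gamma^{1/2}\one$, so that $\ip\omega x>0$ on $K\setminus\{0\}$. The relation $\sum_i\mu_i=\one^\top\Gamma\one/2$ gives $\ip\omega k=\ip\omega{\hat k}=-|\omega|^2/2$. Hence $|k|=|\hat k|$ and $k,\hat k\notin K$.

There is an antisymmetric matrix $M$ with $(I/2+M)\omega=-k$. Apply Lemma \ref{shift} with $w=\omega$ and $V(t)=t(I/2+M)$, $t\ge0$. Under the resulting shift-invariant measure $\Q$, the position at time $0$ has density $e^{-\ip\omega x}$. Given this position, the future and the reversed past are independent standard planar Brownian motions with drifts $k$ and $\hat k$. We denote their laws by $\PP_x$ and $\hat\PP_x$, and the hitting time of $K$ by $\tau$.

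A linear substitution gives $\HH[0,S]=\sqrt{\det\Gamma}\,C(S)$, where $C(S)$ is the $\Q$-measure of the paths that visit $K$ during $[0,S]$. By shift invariance, $C(S+\ve)-C(S)$ is the measure of the paths that visit $K$ during $[-\ve,0]$ but not during $[0,S]$. Letting $S\to\infty$, we obtain for every $\ve>0$
\begin{equation}\label{flux}
\frac{\HH}{\sqrt{\det\Gamma}}=\frac1\ve\int_{K^c}e^{-\ip\omega x}\,\hat\PP_x\{\tau\le\ve\}\,\varphi(x)\,dx,\qquad\varphi(x)=\PP_x\{\tau=\infty\}.
\end{equation}

\noindent{\it The escape probability.}
Let $\nu=\pi/\Theta\in(\frac12,1)$. By \cite[Lemma 1]{BS}, the transition density of driftless Brownian motion killed on $K$, between points with polar coordinates $(r,\vartheta)$ and $(r',\vartheta')$, is
$$\frac2{\Theta t}\,e^{-(r^2+r'^2)/(2t)}\sum_{j\ge1}I_{j\nu}(rr'/t)\sin(j\nu\vartheta)\sin(j\nu\vartheta'),$$
where $I_\nu$ is the modified Bessel function. Its ratio to the free density is the probability that the Brownian bridge avoids $K$, and the bridge does not depend on the drift. Under $\PP_x$ the endpoint divided by $t$ tends to $k$. Bounded convergence therefore gives
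\begin{equation}\label{series}
\varphi(x)=4\nu\,e^{-\ip kx}\sum_{j\ge1}I_{j\nu}(|k||x|)\sin(j\nu\vartheta)\sin(j\nu\beta).
\end{equation}

\noindent{\it The limit $\ve\to0$ in \eqref{flux}.}
For $\ve\le1$ we have $\hat\PP_x\{\tau\le\ve\}\le Ce^{-c\dist(x,K)^2/\ve}$. In the sector $\pi/2\le\vartheta\le\Theta-\pi/2$ we have $\dist(x,K)=|x|$. Since $\varphi(x)\to0$ as $x\to0$, this sector contributes $o(1)$.

In the quadrant $0<\vartheta<\pi/2$ use Cartesian coordinates $x=(r,y)$, so that $\dist(x,K)=y$. There
$$\varphi(r,y)\le Cy(1+r^{\nu-1}).$$
This is trivial for $y\ge1$ and follows from \eqref{series} for $r,y\le1$. For $r\ge1$ it holds because $K$ contains a disc of fixed radius tangent at $(r,0)$, and the process avoids a disc at distance $y$ with probability $O(y)$.

Substitute $y=\sqrt\ve z$. Then $\hat\PP_x\{\tau\le\ve\}\to2\Psi(z)$, and $\int_0^\infty2z\Psi(z)\,dz=\frac12$. The first coordinate of $\omega$ is $-|k|(\cos\beta+\cos\hat\beta)>0$. By dominated convergence the quadrant contributes $L(-\cos\hat\beta)$, where
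$$L(p)=\frac12\int_0^\infty e^{-|k|(p-\cos\beta)r}\,\partial_y\varphi(r,0)\,dr.$$
The function $L$ is analytic for $p>\cos\beta$. For $p=\cosh a$ with $a>0$, we integrate \eqref{series} termwise using $\int_0^\infty e^{-r\cosh a}I_\nu(r)\,dr/r=e^{-\nu a}/\nu$. This gives
$$L(\cosh a)=2\nu\sum_{j\ge1}e^{-j\nu a}\sin(j\nu\beta)=\frac{\nu\sin(\nu\beta)}{\cosh(\nu a)-\cos(\nu\beta)}.$$
The function $\cosh(\nu\operatorname{arcosh}p)$ continues analytically to $(-1,1]$ as $\cos(\nu\arccos p)$. Hence $L(-\cos\hat\beta)$ is the first term of $\mathcal S_\nu(\beta,\hat\beta)$. The quadrant along the other side of $K$ gives the same expression with $\Theta-\beta$ and $\Theta-\hat\beta$ in place of $\beta$ and $\hat\beta$. This is the second term.

\smallskip\noindent{\it Independent coordinates.}
Here $\nu=2/3$ and $\beta=\hat\beta=\pi/2+\arctan\sqrt{a_2/a_1}$. With $z=\nu\beta-\pi/2\in(-\pi/6,\pi/6)$ we find
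$$\mathcal S_{2/3}(\beta,\beta)=\frac8{3\sqrt3}\,\frac{\cos^3z}{\cos3z},\qquad\cos3z=\frac{2\sqrt{a_1a_2}}{a_1+a_2},\qquad\sin3z=\frac{a_2-a_1}{a_1+a_2}.$$
Multiplying by $\sqrt{\det\Gamma}=2\sqrt{a_1a_2}$ gives the stated formula.
\end{proof}

\end{document}
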